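\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential decay of measures]{Exponential decay of measures:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mimica states that, under a scaling condition on the Laplace
transform, the tail of a measure has an exponential rate equal to the abscissa
of convergence. We show that this is false as stated: the rate need not exist.
We prove a corrected theorem, with a sharp constant, by integrating one
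quadratic polynomial. It covers regularly varying singularities and poles
(Nakagawa's theorem), and uses neither Karamata's theorem nor complex analysis.
Mimica's results on densities, which also need a correction, and on heavy tails
are derived from a one-line lemma.
\end{abstract}

\maketitle

\section{Introduction}

The half-plane in which the Laplace transform of a finite measure on
$[0,\infty)$ converges gives an upper bound for the tail of the measure. A
matching lower bound is a Tauberian statement, and it requires some knowledge of
the singularity of the transform. The model result is the following
(\cite[Theorem 3]{Na}).

\begin{Thm}[Nakagawa]\label{thm:Na}
Let $X\geq 0$ be a random variable whose Laplace transform has abscissa of
convergence $\sigma_0\in(-\infty,0)$ and a pole at $\sigma_0$. Then
$t^{-1}\log\mathbb{P}(X>t)\to\sigma_0$ as $t\to\infty$.
\end{Thm}

Nakagawa's proof constructs majorants and minorants of exponential type,
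following Graham and Vaaler \cite{GV}. Benaim and Friz \cite[Criterion I]{BF}
replaced the pole by a regularly varying blow-up of some derivative. They use
Karamata's Tauberian theorem and the smooth variation theorem. Mimica \cite{Mi}
stated a still more general result, and that result is our subject.

We first fix the notation. Throughout, $f$ is a completely monotone function
with representing measure $\nu$, so that $f(z)=\int_{[0,\infty)}e^{-zs}\nu(ds)$,
and the abscissa of convergence of this integral is $\sigma_0\in(-\infty,0]$.
For $n\in\N_0$ and $\lambda>0$ put
\begin{equation}\label{eq:h}
 h_n(\lambda):=(-1)^nf^{(n)}(\sigma_0+\lambda)
 =\int_{[0,\infty)}s^ne^{-(\sigma_0+\lambda)s}\,\nu(ds).
\end{equation}
Since $\sigma_0>-\infty$, the support of $\nu$ is unbounded. Each $h_n$ is
therefore positive, decreasing and convex, and $h_n'=-h_{n+1}$.

The main result \cite[Theorem 1.2]{Mi} asserts\footnote{All references to
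\cite{Mi} are to the arXiv version. We have not compared it with the printed
one.} that
\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}\frac1t\log\nu(t,\infty)=\sigma_0
\end{equation}
whenever, for some $n\in\N_0$,
\begin{equation}\label{eq:M}
 \limsup_{\lambda\to0+}\lambda\log h_n(\lambda)=0
 \qquad\text{and}\qquad
 \limsup_{\lambda\to0+}\frac{h_n(2\lambda)}{h_n(\lambda)}<1.
\end{equation}
\emph{This assertion is false, so it cannot be proved at its stated strength.}
A minor point is that $\nu$ must be assumed finite when $\sigma_0=0$, as
$f(\lambda)=1/\lambda$ shows. With that addition the case $\sigma_0=0$ is true
(Theorem \ref{thm:heavy} below). For $\sigma_0<0$ finiteness is automatic, but
the limit may fail to exist.

\begin{Prop}\label{prop:counter}
Let $\sigma_0<0$ and $b>1$. The measure
\begin{equation}\label{eq:counter}
 \nu=\sum_{k=0}^\infty b^ke^{\sigma_0b^k}\delta_{b^k}
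\end{equation}
has abscissa of convergence $\sigma_0$ and satisfies \eqref{eq:M} with $n=0$,
but
\[
 \liminf_{t\to\infty}\frac1t\log\nu(t,\infty)=b\sigma_0<\sigma_0 .
\]
\end{Prop}

The error is at the start of \cite[Section 2]{Mi}, where
$t^{-1}\log\nu(t,\infty)$ is taken to be monotone. Tails without an exponential
rate were known before (see \cite[Theorem 4]{Na}); the point here is that
\eqref{eq:M} does not exclude them.

The gaps in \eqref{eq:counter} are detected by a different quotient. Set
\[
 \kappa_n:=\limsup_{\lambda\to0+}
 \frac{h_n(\lambda)h_{n+2}(\lambda)}{h_{n+1}(\lambda)^2}
 \qquad\text{and}\qquad K(b):=\frac{(1+b)^2}{4b}.
\]
We have $\kappa_n\geq1$ by the Cauchy--Schwarz inequality, and $K$ increases on
$[1,\infty)$ from $K(1)=1$. The corrected theorem is as follows.

\begin{Thm}\label{thm:tail}
Let $\nu$ be finite.
\begin{itemize}
\item[(i)] Without further assumptions,
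$\limsup_{t\to\infty}t^{-1}\log\nu(t,\infty)=\sigma_0$.
\item[(ii)] If $h_n(0+)=\infty$ and $\kappa_n<K(b)$ for some $n\in\N_0$ and
$b>1$, then there is $c>0$ such that
\[
 \nu(t,\infty)\geq c\,t^{-n-2}e^{b\sigma_0t}\quad\text{for all large }t.
\]
\end{itemize}
In particular, \eqref{eq:limit} holds if
\begin{equation}\label{eq:new}
 \inf\{\kappa_n: h_n(0+)=\infty\}=1.
\end{equation}
\end{Thm}

Part (i) is classical (\cite[p.~44, Theorem 2.4e]{Wi}). For $\sigma_0<0$ it is
what remains of \eqref{eq:limit} under \eqref{eq:M}, since by Proposition
\ref{prop:counter} the lower limit can be any real number below $\sigma_0$. We
do not claim that \eqref{eq:new} is necessary. However, neither $K(b)$ in (ii)
nor the number $1$ in \eqref{eq:new} can be increased, even if \eqref{eq:M} is
assumed as well (Remark \ref{rem:sharp}).

Both corollaries that Mimica draws from his theorem
(\cite[Corollaries 1.3 and 1.4]{Mi}) follow from Theorem \ref{thm:tail}, with
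the unavoidable proviso that $\nu$ is finite. As usual, $h$ varies regularly at
$0$ with index $-\rho$ if $h(x\lambda)/h(\lambda)\to x^{-\rho}$ as
$\lambda\to0+$, for each $x>0$.

\begin{Cor}\label{cor:rv}
Let $\nu$ be finite. If some $h_n$ varies regularly at $0$ with a negative
index, and in particular if $\sigma_0$ is a pole of $f$, then \eqref{eq:limit}
holds.
\end{Cor}

For $\sigma_0<0$ this is the criterion of Benaim and Friz, and it contains
Theorem \ref{thm:Na}. Our proof needs no earlier Tauberian theorem, no
approximation or compactness argument, and nothing about regular variation
beyond its definition. We integrate the polynomial $(s-t)(bt-s)$, which is
positive only for $t<s<bt$, and choose the best $t$.

The ingredients are old. This polynomial gives the standard proof of
Kantorovich's inequality, and $K(b)$ is Kantorovich's constant. The tilted
measure in \eqref{eq:h} is used in \cite{BF} and \cite{Mi}. Second moment
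arguments for tilted measures were applied to power series by Rosenbloom
\cite{Ro}, and the relation between relative variance and gaps of a power series
is studied in \cite{CFFM}.

\begin{Ex}
Theorem \ref{thm:tail} also applies in cases where \eqref{eq:M} fails. A
Poisson(1) sum of independent standard exponential variables has $\sigma_0=-1$
and $h_0(\lambda)=e^{1/\lambda-1}$. Here $h_0h_2/h_1^2=1+2\lambda$, so
$\kappa_0=1$ and \eqref{eq:limit} holds. In \cite[Criterion II]{BF} such
singularities are treated separately, by Kohlbecker's theorem.
\end{Ex}

We turn to estimates of densities, for which $\nu$ need not be finite. The
conditions used in \cite{Mi} are:
\begin{itemize}
\item[\bf(A-1)] $\nu(dt)=\nu(t)\,dt$ with a positive function $\nu(t)$;
\item[\bf(A-2)] $t^\eta e^{-\sigma_0t}\nu(t)$ is monotone on $(0,\infty)$ for
some $\eta\in\R$;
\item[\bf(A-3)] for some $n\in\N_0$, $c,\gamma>0$ and
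$0\leq\Lambda_1<\Lambda_2\leq\infty$,
\[
 h_n(\lambda_2)\leq c\,(\lambda_1/\lambda_2)^\gamma h_n(\lambda_1)
 \quad\text{whenever }\Lambda_1<\lambda_1\leq\lambda_2<\Lambda_2 .
\]
\end{itemize}

\begin{Thm}\label{thm:density}
Assume (A-1) and (A-2).
\begin{itemize}
\item[(i)] For each $n\in\N_0$ there is $c_1>0$ such that
\[
 \nu(t)\leq c_1h_n(1/t)\,t^{-n-1}e^{\sigma_0t}\quad\text{for }t>0.
\]
\item[(ii)] If (A-3) holds and the function in (A-2) is non-increasing, then
there are $c_2>0$ and $\delta\in(0,1)$ such that
\[
 \nu(t)\geq c_2h_n(1/t)\,t^{-n-1}e^{\sigma_0t}
 \quad\text{for }\delta^{-1}\Lambda_2^{-1}<t<\delta\Lambda_1^{-1}.
\]
\item[(iii)] If (A-3) holds and the function in (A-2) is non-decreasing, then
the conclusion of (ii) holds if and only if
\begin{equation}\label{eq:doubling}
 \sup_{\Lambda_1<\lambda<\Lambda_2}\frac{h_n(\lambda)}{h_n(2\lambda)}<\infty .
\end{equation}
\end{itemize}
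\end{Thm}

Parts (i) and (ii) are contained in \cite[Theorem 1.5]{Mi}. Earlier estimates of
this kind for decreasing densities are due to Z\"ahle (see
\cite[Proposition 2.5]{KSV}). In \cite{Mi} the lower bound is also asserted in
the non-decreasing case without \eqref{eq:doubling}. The next example refutes
this.

\begin{Ex}
Let $\nu(t)=e^{-t+\sqrt t}$. Then $\sigma_0=-1$, and (A-2) holds with $\eta=0$.
The function $\lambda h_0(\lambda)=\int_0^\infty e^{-x+\sqrt{x/\lambda}}\,dx$
decreases, so (A-3) holds on $(0,\infty)$ with $n=0$ and $c=\gamma=1$.
Integrating over $x>4$ only, we get $t^{-1}h_0(1/t)\geq e^{2\sqrt t-4}$, whereas
$e^t\nu(t)=e^{\sqrt t}$.
\end{Ex}

Finally, when the abscissa of convergence is zero, the second condition in
\eqref{eq:M} suffices by itself. The following theorem contains this case of
\cite[Theorem 1.2]{Mi} for finite measures, and all of
\cite[Theorem 1.10]{Mi}.

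\begin{Thm}\label{thm:heavy}
Let $\sigma_0=0$, let $\nu$ be finite, and suppose that the second condition in
\eqref{eq:M} holds for some $n\in\N_0$. Then there is $c>0$ such that
\begin{equation}\label{eq:heavy}
 c\,t^{-n}h_n(1/t)\leq\nu(t,\infty)\leq2\bigl(f(0)-f(1/t)\bigr)
 \quad\text{for all large }t.
\end{equation}
In particular, \eqref{eq:limit} holds. If moreover, for some $\gamma>0$,
\[
 \limsup_{\lambda\to0+}\frac{\log(f(0)-f(\lambda))}{\log(1/\lambda)}\leq-\gamma
 \quad\text{and}\quad
 \liminf_{\lambda\to0+}\frac{\log h_n(\lambda)}{\log(1/\lambda)}\geq n-\gamma,
\]
then $\log\nu(t,\infty)/\log t\to-\gamma$ as $t\to\infty$.
\end{Thm}

Section \ref{sec:exp} contains the proofs of Theorem \ref{thm:tail}, Corollary
\ref{cor:rv} and Proposition \ref{prop:counter}. Theorems \ref{thm:density} and
\ref{thm:heavy} are proved in Sections \ref{sec:tauber} and \ref{sec:heavy},
independently of Section \ref{sec:exp}. None of the cited results is used in the
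proofs.

\section{Exponential decay}\label{sec:exp}

We begin with the corrected theorem.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
(i) Call the upper limit $L$. We have $L\leq0$ because $\nu$ is finite, and
$\nu(t,\infty)\leq f(\sigma)e^{\sigma t}$ whenever $\sigma_0<\sigma<0$. Hence
$L\leq\sigma_0$. If $L<\sigma<\sigma_0$, then
\[
 \int(e^{-\sigma s}-1)\,\nu(ds)
 =|\sigma|\int_0^\infty e^{-\sigma t}\nu(t,\infty)\,dt<\infty,
\]
contrary to the definition of $\sigma_0$.

(ii) For $t>0$, the polynomial $(s-t)(bt-s)$ is at most $(bt)^2$ on $(t,bt)$ and
is non-positive elsewhere. So for all $t,\lambda>0$, writing $h_k$ for
$h_k(\lambda)$,
\begin{align*}
 (1+b)t\,h_{n+1}-bt^2h_n-h_{n+2}
 &=\int(s-t)(bt-s)\,s^ne^{-(\sigma_0+\lambda)s}\,\nu(ds)\\
 &\leq(bt)^{n+2}e^{-b\sigma_0t}\,\nu(t,\infty).
\end{align*}
At $t=t(\lambda):=\frac{1+b}{2b}\,h_{n+1}/h_n$ the left-hand side equals
\[
 h_{n+2}\Bigl(K(b)\,\frac{h_{n+1}^2}{h_nh_{n+2}}-1\Bigr).
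\]
Since $\kappa_n<K(b)$ and $h_{n+2}$ is positive and decreasing, this exceeds a
positive constant on some interval $0<\lambda\leq\lambda_0$. The function
$t(\lambda)=-\frac{1+b}{2b}(\log h_n)'(\lambda)$ is continuous on that interval,
and it is unbounded above because $h_n(0+)=\infty$. It therefore takes every
large value, and (ii) follows.

Under \eqref{eq:new}, part (ii) applies to every $b>1$. Letting $b\downarrow1$
and using (i), we obtain \eqref{eq:limit}.
\end{proof}

The corollary needs only the usual convexity argument for differentiating an
asymptotic relation (cf.\ \cite[Section 1.7]{BGT}).

\begin{proof}[Proof of Corollary \ref{cor:rv}]
Let $h_n$ have index $-\rho<0$. At a pole of order $m$ this holds with $n=0$ and
$\rho=m$. Then $h_n(0+)=\infty$, since otherwise $h_n(2\lambda)/h_n(\lambda)$
would tend to $1$. A convex function lies above its tangents, so for every $x>0$
\[
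 (x-1)\,\frac{\lambda h_{n+1}(\lambda)}{h_n(\lambda)}
 \geq1-\frac{h_n(x\lambda)}{h_n(\lambda)}
 \longrightarrow1-x^{-\rho}\qquad(\lambda\to0+).
\]
Dividing by $x-1$ and letting $x\to1$ from either side gives
$\lambda h_{n+1}/h_n\to\rho$. Thus $h_{n+1}$ varies regularly with index
$-\rho-1$. By induction, $h_{n+k}(0+)=\infty$ and
$\lambda h_{n+k+1}/h_{n+k}\to\rho+k$ for all $k\in\N_0$. Hence
$\kappa_{n+k}=(\rho+k+1)/(\rho+k)\to1$, and \eqref{eq:new} holds.
\end{proof}

It remains to verify the counterexample and the sharpness of the constants.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The series $\sum_kb^ke^{-\lambda b^k}$ converges exactly when $\lambda>0$. So
the abscissa of convergence is $\sigma_0$, and the sum is $h_0(\lambda)$. We
have
\[
 h_0(\lambda)\leq\frac b{b-1}\sum_{k=0}^\infty\int_{b^{k-1}}^{b^k}e^{-\lambda s}\,ds
 \leq\frac b{(b-1)\lambda}.
\]
For $\lambda\leq1$ choose $k\geq0$ with $x:=\lambda b^k\in[1,b)$. Keeping only
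the $k$-th term,
\[
 h_0(\lambda)-h_0(2\lambda)\geq\frac{xe^{-x}(1-e^{-x})}{\lambda}
 \geq\frac{e^{-b}}{2\lambda}.
\]
Thus on $(0,1]$ the function $\lambda h_0(\lambda)$ lies between two positive
constants, and $h_0(2\lambda)/h_0(\lambda)\leq1-(b-1)e^{-b}/(2b)$. This proves
\eqref{eq:M}.

For $b^{k-1}\leq t<b^k$ the tail $\nu(t,\infty)$ equals
$\sum_{j\geq k}b^je^{\sigma_0b^j}$, which is asymptotic to its first term as
$k\to\infty$. Hence $\log\nu(t,\infty)\sim\sigma_0b^k$. The lower limit is
therefore $b\sigma_0$, attained along $t=b^{k-1}$.
\end{proof}

\begin{Rem}\label{rem:sharp}
For the measure \eqref{eq:counter} every $h_n$ is unbounded, and
$\kappa_n\to K(b)$ as $n\to\infty$. As $b>1$ is arbitrary, the constants in
Theorem \ref{thm:tail} cannot be increased.

Indeed, $\kappa_n\geq K(b)$, since otherwise Theorem \ref{thm:tail}(ii) would
apply with some $b'\in(1,b)$ and contradict Proposition \ref{prop:counter}. For
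the other direction let $\lambda\leq1$, $N=n+1$ and
$w_k=b^{kN}e^{-\lambda b^k}$, so that $h_{n+i}=\sum_kb^{ik}w_k$. Choose $j\geq0$
with $\lambda b^j\leq N<\lambda b^{j+1}$. Then
\[
 \frac{w_{k+1}}{w_k}\leq(be^{1-b})^N\quad(k>j),\qquad
 \frac{w_{k-1}}{w_k}\leq(b^{-1}e^{1-1/b})^N\quad(1\leq k\leq j),
\]
and both bases are less than $1$. Put $m_i=b^{ij}w_j+b^{i(j+1)}w_{j+1}$. Summing
geometric series, we see that $h_{n+i}/m_i\to1$ as $n\to\infty$ for $i=0,1,2$,
uniformly in $\lambda\leq1$. Finally,
\[
 (1+b)b^jm_1=m_2+b^{2j+1}m_0\geq2b^j\sqrt{b\,m_0m_2},
\]
that is, $m_0m_2/m_1^2\leq K(b)$.
\end{Rem}

\section{Tauberian theorem for densities}\label{sec:tauber}

The remaining lower bounds come from one observation. It shortens the splitting
arguments in \cite[Sections 2--4]{Mi}.

\begin{Lem}\label{lem:split}
If $t,\delta>0$ and $h_n(\delta/t)\geq4h_n(1/t)$, then
\[
 h_n(1/t)\leq\int_{(t,\infty)}s^ne^{-(\sigma_0+\delta/t)s}\,\nu(ds).
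\]
\end{Lem}

\begin{proof}
On $[0,t]$ we have $e^{-\delta s/t}\leq1\leq3e^{-s/t}$, so this interval
contributes at most $3h_n(1/t)$ to $h_n(\delta/t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Put $u(t)=t^{n+1}e^{-\sigma_0t}\nu(t)$ and $p=n+1-\eta$. We must compare $u(t)$
with $h_n(1/t)$. The function in (A-2) is $t^{-p}u(t)$, and
\[
 h_n(a/t)=\int_0^\infty e^{-ax}u(tx)\,\frac{dx}x\qquad(a,t>0).
\]

(i) By monotonicity, $u(tx)\geq x^pu(t)$ either for all $x\in[\frac12,1]$ or for
all $x\in[1,2]$. Integrating over that interval gives
\begin{equation}\label{eq:upper}
 u(t)\leq C(a)\,h_n(a/t),
\end{equation}
with $C(a)$ independent of $t$. Take $a=1$.

(ii) With $c$ and $\gamma$ from (A-3), fix $\delta\in(0,1)$ such that
$c\delta^\gamma\leq\frac14$. Apply (A-3) with $\lambda_1=\delta/t$ and
$\lambda_2=1/t$, and then Lemma \ref{lem:split}. This yields
\begin{equation}\label{eq:lower}
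 h_n(1/t)\leq\int_1^\infty e^{-\delta x}u(tx)\,\frac{dx}x
 \qquad\text{for }\Lambda_2^{-1}<t<\delta\Lambda_1^{-1}.
\end{equation}
In the non-increasing case the right-hand side is at most
$u(t)\int_1^\infty e^{-\delta x}x^{p-1}\,dx$, which proves (ii).

(iii) Suppose that the lower bound holds for some $c_2$ and $\delta$. Together
with \eqref{eq:upper} for $a=2$, it bounds $h_n(\lambda)/h_n(2\lambda)$ on
$(\Lambda_1/\delta,\delta\Lambda_2)$. The rest of $(\Lambda_1,\Lambda_2)$ lies
in a compact subset of $(0,\infty)$, so \eqref{eq:doubling} follows by
continuity.

Conversely, assume \eqref{eq:doubling}. By continuity the same quotient is
bounded on each interval $(2^{-k}\Lambda_1,2^k\Lambda_2)$. By iteration,
$h_n(a\lambda)/h_n(\lambda)$ is bounded on $(\Lambda_1,\Lambda_2)$ for every
fixed $a\in(0,1)$. Take $\delta$ and $t$ as in \eqref{eq:lower}, whose proof did
not use (A-2). The range $x>M$ contributes at most
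\[
 e^{-\delta M/2}\,h_n\bigl(\delta/(2t)\bigr)\leq\tfrac12h_n(1/t)
\]
to the integral there, if $M>1$ is a large enough constant. For $1\leq x\leq M$
we have $u(tx)\leq(x/M)^pu(Mt)$. Hence, with positive constants $c'$ and $c''$,
\[
 u(Mt)\geq c'h_n(1/t)\geq c''h_n\bigl(1/(Mt)\bigr).
\]
This gives the lower bound, with $\min(\delta,1/M)$ in place of $\delta$.
\end{proof}

\section{Heavy tails}\label{sec:heavy}

When $\sigma_0=0$, the integrand in Lemma \ref{lem:split} is bounded, so the
lemma estimates the tail directly.

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
There is $q<1$ such that $h_n(2\lambda)\leq qh_n(\lambda)$ for small $\lambda$.
Choose $k$ with $q^k\leq\frac14$ and let $\delta=2^{-k}$. Lemma \ref{lem:split}
applies for all large $t$. Since $s^ne^{-\delta s/t}\leq n!\,(t/\delta)^n$, it
gives
\[
 h_n(1/t)\leq n!\,(t/\delta)^n\,\nu(t,\infty).
\]
On the other hand,
\[
 f(0)-f(1/t)=\int(1-e^{-s/t})\,\nu(ds)\geq\tfrac12\nu(t,\infty).
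\]
This proves \eqref{eq:heavy}. In particular,
$c\,h_n(1)t^{-n}\leq\nu(t,\infty)\leq f(0)$ for large $t$, which gives
\eqref{eq:limit}. For the last assertion, take logarithms in \eqref{eq:heavy}
and divide by $\log t$.
\end{proof}

\end{document}
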